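\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}
\title{A short proof of an upper bound for rates of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the upper bound of Barcel\'o, Bennett, Carbery, Ruiz and Vilela
for the decay of extension operators from two elementary estimates for a
single box. A second short argument gives the same bound on the paraboloid,
together with their necessary condition for Morrey--Campanato weights.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns necessary conditions for weighted $L^2$ bounds on the
extension operator
$$
\widehat{gd\sigma}(x)=\int_S g(\xi)e^{-2\pi i x\cdot\xi}\,d\sigma(\xi),
\qquad x\in\mathbb{R}^n,\quad n\geq 2.
$$
Here $S$ is a bounded hypersurface whose Gaussian curvature is nowhere zero,
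and $\sigma$ is its surface measure. The model case is the paraboloid
$$
P=\{(\xi',|\xi'|^2/2):\xi'\in[0,1]^{n-1}\},
$$
for which $\widehat{gd\sigma}$ solves the free Schr\"odinger equation,
suitably normalised. Barcel\'o, Bennett, Carbery, Ruiz and Vilela
\cite{BBCRV} obtained two such conditions from solutions that concentrate
near a lattice. Our aim is to simplify the proofs.

Section 2 contains two examples, a box and a product of combs, which can be
read independently. In Section 3 the box gives the main result of
\cite{BBCRV}, Proposition \ref{main} below, without any lattice or choice of
parameter. The combs give what \cite{BBCRV} establishes for $P$ in
particular.

\subsubsection*{Notation}
Constants implied by $\lesssim$, $\gtrsim$ and $\sim$ depend only on $n$, and
$c=1/(20n)$ throughout. The unit ball of $\mathbb{R}^n$ is $\mathbb{B}$. We
write $\mu_E$ for Lebesgue measure on a set $E$, normalised to have mass
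one, and for any measure $\mu$ we put
$$
[\mu]_\eta=\sup_{x,\;r>0}r^{-\eta}\mu(B(x,r)).
$$

\section{Two examples}

Let $R\geq1$. We say that $A\subset S$ and $E\subset\mathbb{B}$ are
\emph{in phase} if $Rx\cdot\xi$ is within $1/6$ of an integer for all
$x\in E$ and $\xi\in A$. In that case, with $g=\chi_A$, the real part of
$\widehat{gd\sigma}(Rx)$ is at least $\sigma(A)/2$ on $E$, and so
\begin{equation}\label{test}
\int|\widehat{gd\sigma}(Rx)|^2\,d\mu_E(x)\geq\tfrac14\,\sigma(A)\,\|g\|_2^2 .
\end{equation}

\subsection{A box}
Consider the hypersurface
$$
H=\Big\{\xi\in\mathbb{R}^n:\ \xi_n=\sum_{j=1}^{n-1}\xi_j\xi_{n-j},\quad
0\leq\xi_1,\dots,\xi_{n-1}\leq1\Big\}.
$$
The Hessian of this quadratic form is twice a permutation matrix, so the
Gaussian curvature of $H$ is nowhere zero.

For $1\leq j\leq n$ let $\ell_j$ be $R^{-1}$, $R^{-1/2}$ or $1$ according as
$j<n/2$, $j=n/2$ or $j>n/2$. Then $\ell_j\ell_{n-j}=1/R$ for $j<n$, and
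$\ell_1\cdots\ell_n=R^{-(n-1)/2}$. Put
$$
T=\prod_{j=1}^n[0,c\ell_j],\qquad
A_T=\{\xi\in H:\ \xi_j\leq\ell_{n-j}\mbox{ for all }j<n\}.
$$
On $A_T$ we have $0\leq\xi_n\leq(n-1)/R$. Hence
$0\leq Rx\cdot\xi\leq2(n-1)c$ for $x\in T$ and $\xi\in A_T$, and the two sets
are in phase. Projecting onto the first $n-1$ coordinates shows that
\begin{equation}\label{boxA}
\sigma(A_T)\geq R^{-(n-1)/2}.
\end{equation}
Moreover,
\begin{equation}\label{boxmu}
\mu_T(B(x,r))\lesssim r^{(n-1)/2}
\qquad\mbox{and}\qquad
\mu_T(B(x,r))\lesssim R^{(n-1)/2}r^n .
\end{equation}
The first bound holds because $T$ has $\lceil n/2\rceil$ sides of length
$c$, so that $\mu_T(B(x,r))\leq\min\{1,2r/c\}^{\lceil n/2\rceil}$. The second
holds because $|T|\sim R^{-(n-1)/2}$.

\subsection{A product of combs}
For $0<s<1$ let
$$
F_s=\bigcup_{j\in\mathbb{Z},\;0\leq j\leq cR^s}[jR^{-s},\,jR^{-s}+c/R]
\subset[0,2c].
$$
This comb has $\sim R^s$ disjoint teeth. An interval $I$ of length $r$ meets
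at most $rR^s+2$ of them, and receives mass $\lesssim R^{-s}\min\{1,Rr\}$
from each. As $\min\{1,Rr\}\leq(Rr)^s$, we get
\begin{equation}\label{comb}
\mu_{F_s}(I)\lesssim(r+R^{-s})\min\{1,Rr\}\leq r+r^s .
\end{equation}
Since the total mass is one, $\mu_{F_s}(I)\lesssim r^s$ for every $r>0$.

Given $(n-1)/2<\eta<n$, take
$$
s=\frac{\eta+1}{n+1}\in(\tfrac12,1),\qquad \Omega=F_s^{\,n-1}\times F_{2s-1}.
$$
The exponents of the factors add up to $(n-1)s+(2s-1)=\eta$. Enclosing a
ball in a cube and multiplying the one-dimensional estimates, we find that
\begin{equation}\label{combmu}
[\mu_\Omega]_\eta\lesssim1\qquad\mbox{and}\qquad|\Omega|\sim R^{\eta-n}.
\end{equation}

Now suppose that $N=R^{1-s}$ is an integer, as it is for arbitrarily large
$R$. The paraboloid $P$ contains the $\gtrsim N^{n-1}$ points
$$
\omega=(2k/N,\,2|k|^2/N^2),\qquad k\in\mathbb{Z}^{n-1}\cap[0,N/2]^{n-1}.
$$
Let $A_\Omega$ be the union of the caps $\{\xi\in P:|\xi-\omega|<1/R\}$. They
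are disjoint because $R\geq N$, and each has measure $\gtrsim R^{-(n-1)}$
because $P$ is a Lipschitz graph over a cube. Thus
\begin{equation}\label{combA}
\sigma(A_\Omega)\gtrsim(N/R)^{n-1}=R^{-(n-1)s}.
\end{equation}
If $x\in\Omega$, then $Rx=\lambda+y$ with
$\lambda\in(N\mathbb{Z}^{n-1}\times N^2\mathbb{Z})\cap[0,cR]^n$ and
$y\in[0,c]^n$. For $\xi$ in the cap about $\omega$, write
$$
Rx\cdot\xi=\lambda\cdot\omega+\lambda\cdot(\xi-\omega)+y\cdot\xi .
$$
The first term is an integer, and the other two are at most $nc$ and $2nc$
in modulus. Since $3nc<1/6$, the sets $A_\Omega$ and $\Omega$ are in phase.

\section{Necessary conditions for weighted estimates}

\subsection{Decay exponents}
Given $0\leq\eta\leq n$, one asks for which $\gamma$ there is a constant
$C=C(S,\gamma,\eta)$ such that
\begin{equation}\label{decay}
\int_{\mathbb{B}}|\widehat{gd\sigma}(Rx)|^2\,d\mu(x)
\leq CR^{-\gamma}[\mu]_\eta\|g\|_2^2
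\end{equation}
for all $g\in L^2(S)$, all $R\geq1$ and all positive Borel measures $\mu$ on
$\mathbb{B}$. The critical exponent is $\eta$ when $\eta\leq(n-1)/2$
(Mattila \cite{M}) and $n-1$ when $\eta=n$ (Sj\"olin \cite{Sj}). Wolff
\cite{W} completed the solution in the plane. The theorem of \cite{BBCRV}
says that an exponent valid for every $S$ cannot exceed the linear
interpolant of the values at $(n-1)/2$ and $n$.

Stronger results are now known for $n\geq3$. Du \cite{D} improved the upper
bound on the paraboloid. Barron, Erdo\u{g}an and Harris \cite{BEH} found the
critical exponent for the hyperbolic paraboloids of most balanced signature,
which is the signature of $H$. For upper bounds on the sphere, see Luc\`a
and Rogers \cite{LR} and \cite{D}. We do not improve any of these exponents.

\begin{proposition}[\cite{BBCRV}]\label{main}
Let $n\geq2$ and $(n-1)/2<\eta<n$. Suppose that \eqref{decay} holds for every
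bounded hypersurface $S$ with nowhere vanishing Gaussian curvature. Then
$$
\gamma\leq(\eta+1)\,\frac{n-1}{n+1}.
$$
\end{proposition}

\begin{proof}
Write $\eta=(1-\theta)\frac{n-1}{2}+\theta n$, so that $0<\theta<1$ and
$1+\theta=\frac{2(\eta+1)}{n+1}$. The geometric mean of the two bounds in
\eqref{boxmu}, with weights $1-\theta$ and $\theta$, gives
$[\mu_T]_\eta\lesssim R^{\theta(n-1)/2}$. We apply \eqref{decay} with $S=H$,
$g=\chi_{A_T}$ and $\mu=\mu_T$. By \eqref{test} and \eqref{boxA},
$$
R^{-(n-1)/2}\lesssim CR^{-\gamma}R^{\theta(n-1)/2}.
$$
Letting $R\to\infty$ gives $\gamma\leq(1+\theta)\frac{n-1}{2}$, which is the
stated bound.
\end{proof}

The box is an example of Knapp type, and we claim no novelty for it. The
idea of exploiting the affine subspaces contained in a saddle is found in
Rogers, Vargas and Vega \cite{RVV} and, for the present problem, in
\cite{BEH}. Our observation is that one box, independent of $\eta$, gives
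the whole of Proposition \ref{main} through a geometric mean. The argument
of \cite{BBCRV} needs a family of lattice examples, an analysis of their
phases modulo one, a formula for $[\mu]_\eta$ in two regimes and an
optimisation over the family. None of these steps occurs above.

The proof in \cite{BBCRV} uses the hypothesis only for $S=P$, and so shows
more than Proposition \ref{main} states. The box does not give this
refinement, but the combs do.

\begin{proposition}[\cite{BBCRV}]\label{par}
The conclusion of Proposition \ref{main} remains true if \eqref{decay} is
assumed only for $S=P$.
\end{proposition}

\begin{proof}
Take $g=\chi_{A_\Omega}$ and $\mu=\mu_\Omega$. By \eqref{test},
\eqref{combmu} and \eqref{combA}, we have $R^{-(n-1)s}\lesssim CR^{-\gamma}$
for arbitrarily large $R$. Hence
$\gamma\leq(n-1)s=(\eta+1)\frac{n-1}{n+1}$.
\end{proof}

Here the example is essentially that of \cite{BBCRV}, and the saving is in
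its verification. The estimate of $[\mu]_\eta$ is left to the reader in
\cite{BBCRV}, and its analogues in \cite{LR} and \cite{D} are checked
separately on each range of radii. Giving each coordinate its own exponent
reduces it to the single line \eqref{comb}. It also explains the result: the
decay $(n-1)s$ is the dimension of the spatial factor of $\Omega$, while the
time factor adds $2s-1$ to the dimension and nothing to the decay. Treating
the phase as a linear function on $\mathbb{R}^n$, which avoids expanding the
quadratic, follows the argument for the sphere in \cite{LR}. The use of
thickened lattices in such problems goes back to Falconer \cite{F}; see also
Iosevich and Rudnev \cite{IR}.

\subsection{Weights in Morrey--Campanato classes}
For $\alpha>0$ and $1\leq p\leq n/\alpha$, the Morrey--Campanato norm of a
weight $V\geq0$ is
$$
\|V\|_{\mathcal{L}^{\alpha,p}}=[V^p\,dx]_{n-\alpha p}^{1/p}.
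$$
Ruiz and Vega \cite{RV} gave sufficient conditions for the following
extension of the Stein--Tomas theorem:
\begin{equation}\label{MC}
\int_{\mathbb{R}^n}|\widehat{gd\sigma}|^2\,V\,dx
\leq C\|V\|_{\mathcal{L}^{\alpha,p}}\|g\|_2^2 .
\end{equation}
The necessary condition below is stated in \cite{BBCRV} for $n\geq4$ and
$\alpha\geq2$. These restrictions play no part in the proof.

\begin{proposition}[\cite{BBCRV}]
If \eqref{MC} holds on $S=P$ for all $g$ and $V$, then
$\frac1p\leq\frac{2\alpha}{n+1}$.
\end{proposition}

\begin{proof}
Otherwise $\eta=n-\alpha p$ satisfies $(n-1)/2<\eta<n$, and we may take
$g=\chi_{A_\Omega}$ and $V=\chi_{R\Omega}$. By \eqref{combmu} we have
$|R\Omega|\sim R^\eta$ and
$$
\int_{B(x,r)}V^p=|R\Omega|\,\mu_\Omega(B(x/R,r/R))\lesssim r^\eta ,
$$
so $\|V\|_{\mathcal{L}^{\alpha,p}}\lesssim1$. However, \eqref{test} and
\eqref{combA} give
$$
\int_{\mathbb{R}^n}|\widehat{gd\sigma}|^2\,V\,dx
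\geq\tfrac14|R\Omega|\,\sigma(A_\Omega)\|g\|_2^2
\gtrsim R^{2s-1}\|g\|_2^2 .
$$
Since $s>1/2$, this contradicts \eqref{MC} for large $R$.
\end{proof}

\end{document}
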